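\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Main Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Om}{\Omega}
\newcommand{\vv}{{\vec v}}
\newcommand{\vx}{{\vec x}}
\newcommand{\vp}{{\vec p}}
\newcommand{\vP}{{\vec P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Scattering states without an upper mass gap]
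{Scattering States in Massive Quantum Field Theory:
Removal of the Upper Mass Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Haag--Ruelle scattering states in every local Bose field theory
with a gap above the vacuum, for all particles whose mass is isolated from
below in their sector. No upper mass gap is assumed, and no regularity
condition takes its place. For two particles at high energy, the lower gap
is not needed either. The same method yields wave operators for arbitrary
states near the mass threshold and for collimated jets, whether or not the
theory contains particles of sharp mass.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

It is a long-standing question whether the stable particles of a local
quantum field theory always give rise to scattering states. The theorem of
Haag and Ruelle \cite{Haag,Ruelle,Hepp} gives a positive answer if the
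vacuum is isolated in the energy-momentum spectrum and if the particle mass
$m$ is separated from the rest of the mass spectrum of its sector by a
\emph{lower} and an \emph{upper} gap; see \cite{HPR} for a recent account.
These two gaps play different roles. The lower one closes all decay
channels. The upper one excludes, among other things, a bound state located
exactly at a threshold, although such a state can be perfectly stable.

The need for both gaps comes from Cook's argument. If the mass shell is not
isolated, smearing a local operator with a test function does not, in
general, produce a one-particle vector. Averaging in time removes the
unwanted part of the spectrum, by the mean ergodic theorem. But that
theorem provides no rate of convergence, and Cook's argument requires one.
Three ways around this difficulty are known.
\begin{itemize}
\item[i)] Herbst \cite{Herbst} treated theories with an isolated vacuum
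by \emph{assuming} a rate. He required local operators $A$ such that, for
some $\gamma>0$,
\begin{equation}\label{eq-Herbst}
 \|E(0<|P^2-m^2|\le\delta)\,A\Om\|\le c\,\delta^{\gamma}.
\end{equation}
Dybalski \cite{Dyb} extended this result to theories with massless
particles, and Herdegen \cite{Herdegen} weakened the spectral condition.
\item[ii)] Duell \cite{Duell} replaced \eqref{eq-Herbst} by a
strengthened Reeh--Schlieder property: one-particle vectors must be
approximable by operators from a fixed region whose norms grow
polynomially in the inverse error. The status of this property in
interacting theories is left open in \cite{Duell}.
\item[iii)] For massless particles in four dimensions, Buchholz
\cite{Buchholz} used Huygens' principle and needed no rate. This argument
does not apply to massive particles.
\end{itemize}
In the conclusion of \cite{Dyb}, generalized free fields are used to argue
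that \eqref{eq-Herbst} is not a consequence of the general postulates, and
the problem of relaxing it is raised.

In this paper we solve that problem for theories with an isolated vacuum
and particles with a lower gap. We prove that \emph{the upper gap can be
deleted from the hypotheses of the Haag--Ruelle theorem, with nothing in
its place}. This covers the lowest mass of any massive theory, and of any
sector generated by local Bose fields, as soon as that mass is an
eigenvalue. For two particles at high energy we dispense with the lower
gap as well. Two cases remain open: theories with massless excitations,
and mass shells without a lower gap outside the high-energy regime. We do
not treat Fermi fields or the string-localized charges of \cite{BF}.

A classical picture explains why no rate should be needed. Consider a
group of free particles with masses $m_j$, velocities $\vec u_j$ and total
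energy-momentum $(H,\vP)$, and suppose that $\sum_j m_j\ge m$. For
$|\vv|\le1$, convexity gives
\begin{equation}\label{eq-classical}
 H-\vv\cdot\vP-m\sqrt{1-|\vv|^2}\;\ge\;
 \sum_j\frac{m_j}{2}\,|\vec u_j-\vv|^2 .
\end{equation}
If the left side is small, every constituent moves with a velocity close
to $\vv$. Whether bound or not, the group stays in a narrow cone, and two
groups with different velocities do not meet again. It should therefore be
unnecessary to separate a particle from the continuum above it
\emph{before} taking the limit of large times. We let the particle scatter
together with that continuum, and project onto the mass shell afterwards.

The axioms do not provide constituents, and \eqref{eq-classical} plays no
role in the proofs. We use only the positivity of its left side. This
allows us to create the state in question, at a late time $t$, by an
operator localized inside the narrow cone. The norm of that operator grows
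exponentially in $t$, but at a rate small enough to be offset by
exponential clustering.

The closest earlier work is \cite{Duell}. There, creation operators of
polynomially growing norm are controlled by clustering and a discrete Cook
argument; the idea of accelerating convergence through the Reeh--Schlieder
property is credited to Fredenhagen. Our operators are constructed from
the axioms, by smearing with superoscillating functions. The link between
such functions and the Reeh--Schlieder theorem is discussed in \cite{BKR}.
The square-root gain of Chebyshev polynomials at a spectral edge is known
from \cite{Carne,AKLV}. Freezing the velocity on each cell of a partition
of momentum space is a device used in \cite{Pizzo,CFP}.

\section{Definition of the setting}\label{sec-setting}

We work in Minkowski space $\RR^{1+s}$, $s\ge1$, with
$p\cdot x=p^0x^0-\vp\cdot\vx$. We set $|x|_1:=|x^0|+|\vx|$ and denote the
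double cone with center $y$ and radius $r$ by
$\cO(y,r):=\{x:|x-y|_1<r\}$. To a velocity $\vv$ with $|\vv|\le1$ we
associate the vector $v:=(1,\vv)$.

The theory is given by an isotonous net of von Neumann algebras $\cA(\cO)$
on a Hilbert space $\cH$, indexed by bounded open regions. Their elements
are called \emph{local operators}; they may include charged Bose fields.

\begin{assumption}
\begin{enumerate}
\item Algebras of spacelike separated regions commute.
\item The net is covariant under a strongly continuous unitary
representation $U$ of the connected Poincar\'e group. We write
$U(x)=e^{iP\cdot x}$ for the translations, $P=(H,\vP)$, and $E$ for the
spectral measure of $P$.
\item There is a $U$-invariant unit vector $\Om$, cyclic for the local
operators, with $E(\{0\})\cH=\CC\Om$. For some $\kappa>0$, the spectrum of
$P$ lies in $\{0\}\cup V_\kappa$, where
$V_\kappa:=\{p:p^0\ge\sqrt{|\vp|^2+\kappa^2}\}$.
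\end{enumerate}
\end{assumption}

We write $\omega(A):=\langle\Om,A\Om\rangle$ and $A(x):=U(x)AU(x)^*$. The
support of the measure $\|E(\cdot)A\Om\|^2$ is denoted by $S_A$. For
$m\ge\kappa$ we set $\omega_m(\vp):=\sqrt{|\vp|^2+m^2}$, and $E_m$ is the
spectral projection of the mass shell $p^0=\omega_m(\vp)$. The symbol
$O(t^{-\infty})$ means $O(t^{-L})$ for every $L$.

Let $\cB(r,K)$ be the set of functions $F(p)=\int e^{ip\cdot x}d\nu(x)$,
where $\nu$ is a complex measure supported in $\{|x|_1\le r\}$ with total
variation at most $K$. Then
$\cB(r,K)\,\cB(r',K')\subset\cB(r+r',KK')$. For $A\in\cA(\cO(0,r_A))$ and
$F\in\cB(r,K)$, the weak integral $A[F]:=\int A(x)\,d\nu(x)$ satisfies
\begin{equation}\label{eq-smear}
 A[F]\in\cA(\cO(0,r_A+r)),\qquad \|A[F]\|\le K\|A\|,\qquad
 A[F]\Om=F(P)A\Om .
\end{equation}

\subsection{Summary of contents}
Section \ref{sec-results} contains the definition of the approximating
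vectors and the main results. Their scalar products are computed in
Section \ref{sec-norm}, and their convergence is proved in Section
\ref{sec-conv}. The wave operators are constructed in Section
\ref{sec-spaces}. The approximation lemma on which the construction rests
is proved in the Appendix.

\section{Scattering states without an upper mass gap}\label{sec-results}

\subsection{The spectral condition}
Let $A$ be local and $m\ge\kappa$. We say that $(A,m)$ \emph{has a lower
gap} if, for some $\delta>0$,
\begin{equation}\label{eq-lower}
 E(m^2-\delta<P^2<m^2)\,A\Om=0 .
\end{equation}
This holds for every local $A$ if $m$ is the bottom of the mass spectrum
on $\Om^\perp$. It also holds if $A\Om$ lies in a sector whose mass
spectrum has a gap just below $m$. It does not restrict the spectrum above
$m$ in any way.

\subsection{Definition of the approximating vectors}
A \emph{packet} is a triple $a=(A,m,\tilde f)$ with $A$ local,
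$m\ge\kappa$ and $\tilde f\in C_c^\infty(\RR^s)$. Its one-particle vector
and its velocity support are
\[
 \psi_a:=\tilde f(\vP)E_mA\Om,\qquad
 V_a:=\{\vp/\omega_m(\vp):\vp\in\supp\tilde f\}.
\]
Fix $0<\beta<1$ and a Schwartz function $h$ on $\RR$ with $\int h=1$. As
in \cite{Herbst,Dyb}, we define
\begin{align}
 f(t,\vx)&:=(2\pi)^{-s}\int e^{-i\omega_m(\vp)t+i\vp\cdot\vx}
            \tilde f(\vp)\,d^sp,\nonumber\\
 a_T&:=|T|^{-\beta}\int h\Big(\frac{t-T}{|T|^{\beta}}\Big)
       f(t,\vx)\,A(t,\vx)\,dt\,d^sx .\label{eq-aT}
\end{align}
A \emph{configuration} $\ba=(a_1,\dots,a_n)$ is a list of packets with
pairwise disjoint velocity supports. Its approximating vector is
\begin{equation}\label{eq-PsiT}
 \Psi_T(\ba):=a_{1,T}\cdots a_{n,T}\,\Om .
\end{equation}
A Poincar\'e transformation $g=(x,\Lambda)$ acts on packets by
$ga:=(U(g)AU(g)^*,m,\tilde f\circ\Lambda^{-1})$, where $\tilde f$ is
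regarded as a function on the mass shell. Thus $\psi_{ga}=U(g)\psi_a$.

We also need a larger class of approximating operators. Let $|\vv|\le1$
and $\rho>0$. A family $(X_t)_{t\ge1}$ is \emph{of type $(\vv,\rho)$} if,
for some constant $C$,
\begin{equation}\label{eq-type}
 X_t\in\cA\big(\cO(tv,\rho t+C)\big),\qquad \|X_t\|\le Ce^{\kappa\rho t}.
\end{equation}
A vector $\psi$ is a \emph{cluster of type $(\vv,\rho)$} if there is such
a family with
\begin{equation}\label{eq-cluster}
 \|X_t\Om-\psi\|=O(t^{-2}).
\end{equation}
These clusters form a translation-invariant linear space $\cD(\vv,\rho)$.
Its closure is denoted by $\cH(\vv,\rho)$.

\subsection{Statement of the main results}

\begin{theorem}\label{thm-main}
There is an absolute constant $C_0$ such that the following holds under
the Main Assumption. Let $\ba$ be a configuration of packets
$a_i=(A_i,m_i,\tilde f_i)$. The strong limits
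\[
 \Psi^{out/in}(\ba):=\lim_{T\to\pm\infty}\Psi_T(\ba)
\]
exist in each of the following two cases.
\begin{itemize}
\item[i)] Every pair $(A_i,m_i)$ has a lower gap.
\item[ii)] $n=2$, the operators $A_i$ and the masses $m_i$ are arbitrary,
and
\begin{equation}\label{eq-high}
 p_1\cdot p_2>C_0\,\frac{m_1^2m_2^2}{\kappa^2}
\end{equation}
for all $p_i=(\omega_{m_i}(\vp_i),\vp_i)$ with $\vp_i\in\supp\tilde f_i$.
\end{itemize}
The limits depend only on the vectors $\psi_{a_i}$. They are Poincar\'e
covariant and have the scalar products of a bosonic Fock space.
\end{theorem}

Let $\fh$ be the closed span of the vectors $E_mA\Om$, taken over all
pairs $(A,m)$ with a lower gap. Let $\Gamma(\fh)$ be the bosonic Fock
space over $\fh$, with vacuum $\Om_F$ and creation operators $c^*$.

\begin{corollary}\label{cor-Fock}
There are unique isometries $W^{out/in}:\Gamma(\fh)\to\cH$ with
\[
 W^{out/in}\,c^*(\psi_{a_1})\cdots c^*(\psi_{a_n})\Om_F
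 =\Psi^{out/in}(\ba)
\]
for all configurations as in Theorem \ref{thm-main} i), $n\ge0$. They
intertwine the Poincar\'e representations. In particular,
$S:=(W^{out})^*W^{in}$ is a Poincar\'e invariant contraction.
\end{corollary}

The next result does not refer to particles. For $|\vv|\le1$ and
$\varepsilon>0$ we set
\[
 \Delta(\vv,\varepsilon):=\big\{p\in V_\kappa:\;
 p^0-\vv\cdot\vp<\kappa\sqrt{1-|\vv|^2}+\varepsilon\big\}.
\]
For $|\vv|<1$, this is a cap at the lower boundary of $V_\kappa$. For
$|\vv|=1$, it is an unbounded set, which contains the momenta of jets of
arbitrary invariant mass moving in the direction $\vv$. If $\kappa$ is the
bottom of the mass spectrum on $\Om^\perp$, then
$E(\Delta(\vv,\varepsilon))\ne0$, by Lorentz invariance of the spectrum.

\begin{theorem}\label{thm-clusters}
There is an absolute constant $c_0$ with the following property. Let
$0<\varepsilon\le\kappa$, $\rho:=c_0\sqrt{\varepsilon/\kappa}$, and let
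$\vv_1,\dots,\vv_n$ lie in the closed unit ball, with
$|\vv_i-\vv_j|\ge8n\rho$ for $i\ne j$. Then there is a unique isometry
\[
 W:\bigotimes_{i=1}^nE(\Delta(\vv_i,\varepsilon))\cH\longrightarrow\cH
\]
such that
\begin{equation}\label{eq-W}
 W(\psi_1\otimes\cdots\otimes\psi_n)
 =\lim_{t\to\infty}X_{1,t}\cdots X_{n,t}\Om
\end{equation}
whenever $X_{i,t}$ is of type $(\vv_i,\rho)$ and $X_{i,t}\Om\to\psi_i$.
Such families exist for a dense set of vectors $\psi_i$. The map $W$
intertwines the translations.
\end{theorem}

We give all proofs for positive times. For negative times one replaces
$t$ by $|t|$ in the radii and in the bounds.

\subsection{Strategy of the proof}
There are three steps.
\begin{itemize}
\item[I)] Let $p_0$ be a point at which $S_A$ has a local supporting
hyperplane with normal $v$. We show that the part of $A\Om$ near $p_0$ is
a cluster of type $(\vv,\rho)$, with $\rho$ as small as we please. This
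vector contains both the particle and the adjacent continuum.
\item[II)] For clusters with well separated velocities, the rate
\eqref{eq-cluster} makes a discrete Cook argument converge. The result is
an \emph{isometry}, which extends to the closures $\cH(\vv_i,\rho)$.
\item[III)] One-particle vectors lie in these closures. Comparison with
nearby clusters shows that \eqref{eq-PsiT} converges.
\end{itemize}
The mass is made sharp only in step III), after the limit $t\to\infty$
has been taken. This is why no rate enters.

From now on we choose units in which $\kappa=1$.

\section{Control of the limiting scalar products}\label{sec-norm}

\subsection{Factorization}
We need a weak form of the cluster theorem \cite{AHR,Fredenhagen}. We
include the short proof, which follows \cite{Fredenhagen}.

\begin{lemma}\label{lem-cluster}
If $X$ and $Y$ are bounded and $[X,Y(\sigma,\vec0)]=0$ for
$|\sigma|<\tau$, then
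\[
 |\omega(XY)-\omega(X)\omega(Y)|\le\|X\|\,\|Y\|\,e^{-\tau/2}.
\]
\end{lemma}

\begin{proof}
Let $E^\perp:=1-E(\{0\})$. Define
$F(z):=\langle X^*\Om,e^{izH}E^\perp Y\Om\rangle$ for
$\operatorname{Im}z\ge0$, and
$F(z):=\langle Y^*\Om,e^{-izH}E^\perp X\Om\rangle$ for
$\operatorname{Im}z\le0$. The two definitions agree on $(-\tau,\tau)$, so
$F$ is holomorphic in the disc $|z|<\tau$. The gap above the vacuum gives
$|F(z)|\le\|X\|\|Y\|e^{-|\operatorname{Im}z|}$. Averaging the subharmonic
function $\log|F|$ over circles of radius $r\uparrow\tau$, we find
$|F(0)|\le\|X\|\|Y\|e^{-2\tau/\pi}$.
\end{proof}

\begin{lemma}\label{lem-factor}
Let $X_{j,t}$ be of type $(\vv_j,\rho)$, $j=1,\dots,N$. Suppose that the
indices are partitioned into blocks $B$, and that
$|\vv_i-\vv_j|\ge(2N+4)\rho$ whenever $i$ and $j$ lie in different blocks.
Then, as $t\to\infty$,
\[
 \omega(X_{1,t}\cdots X_{N,t})
 =\prod_B\omega\Big(\prod_{j\in B}X_{j,t}\Big)+O(e^{-\rho t}),
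\]
where the order within each block is kept. The error bound depends on the
families only through the constant $C$ in \eqref{eq-type}.
\end{lemma}

\begin{proof}
Put $\tau:=(2N+2)\rho t-2C$, which is positive for large $t$. Double cones
from different blocks are spacelike separated, and they remain so if one
of them is shifted in time by less than $\tau$. We may therefore group the
factors by blocks, and split off one block after another by Lemma
\ref{lem-cluster}. The total error is at most
$NC^Ne^{N\rho t}e^{-\tau/2}=NC^Ne^{C}e^{-\rho t}$.
\end{proof}

Suppose that $|\vv_i-\vv_j|\ge8n\rho$ for $i\ne j$, and that $X_{i,t}$
and $Y_{i,t}$ are of type $(\vv_i,\rho)$, $i=1,\dots,n$. Since
$8n\ge4n+4$, the lemma applies with $N=2n$ and gives
\begin{equation}\label{eq-Gram}
 \langle X_{1,t}\cdots X_{n,t}\Om,\,Y_{1,t}\cdots Y_{n,t}\Om\rangle
 =\prod_{i=1}^n\langle X_{i,t}\Om,Y_{i,t}\Om\rangle+O(e^{-\rho t}).
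\end{equation}
Expanding the square, we obtain
\begin{equation}\label{eq-diff}
 \Big\|\prod_iX_{i,t}\Om-\prod_iY_{i,t}\Om\Big\|^2
 =\Big\|\bigotimes_iX_{i,t}\Om-\bigotimes_iY_{i,t}\Om\Big\|^2
 +O(e^{-\rho t}).
\end{equation}

\subsection{Scalar products of the approximating vectors}
The two lemmas of this subsection are of a standard kind, cf.\
\cite{Hepp,Herbst,Dyb}. We prove them to make clear that they use neither
\eqref{eq-Herbst} nor \eqref{eq-lower}.

\begin{lemma}\label{lem-packet}
Let $a$ be a packet. Then $a_T\Om\to\psi_a$ as $T\to\infty$. If $V_a$ lies
within distance $\rho/2$ of $\vv$, $|\vv|\le1$, then there is a family
$Y_T$ of type $(\vv,\rho)$ with
\[
 \|Y_T\|=O(T^s),\qquad \|a_T-Y_T\|=O(T^{-\infty}).
\]
\end{lemma}

\begin{proof}
Let $L:=H-\omega_m(\vP)$ and $\hat h(u):=\int e^{iut}h(t)dt$. Then
$a_T\Om=e^{iTL}\hat h(T^\beta L)\tilde f(\vP)A\Om$, which tends to
$\psi_a$ by dominated convergence.

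The function $f$ is bounded. By non-stationary phase, it decreases faster
than any power of $|t|+|\vx|$ in the region
$|\vx-t\vv|\ge\frac23\rho|t|$. Hence
$\int|f(t,\vx)|d^sx=O((1+|t|)^s)$. Define $Y_T$ by restricting the integral
\eqref{eq-aT} to the set where $|t-T|\le\delta T$ and
$|\vx-t\vv|\le\frac23\rho t$. For small $\delta>0$, this set lies in
$\cO(Tv,\rho T)$. The omitted part is $O(T^{-\infty})$, by the decay of
$f$ and because $h$ is a Schwartz function and $\beta<1$.
\end{proof}

In a product of finitely many operators $a_T$, we may thus replace each
factor by the corresponding $Y_T$, with a total error $O(T^{-\infty})$.

By a smooth partition of unity in momentum space, every packet $a$ is a
finite sum of packets whose velocity supports lie in arbitrarily small
balls with centers in $V_a$. We call these packets \emph{cells}. Both
$a_T$ and $\psi_a$ are additive under this decomposition.

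\begin{lemma}\label{lem-Fock}
For all configurations $\ba=(a_1,\dots,a_n)$ and $\bb=(b_1,\dots,b_{n'})$,
and every Poincar\'e transformation $g$,
\begin{gather}
 \lim_{T\to\infty}\langle\Psi_T(\ba),\Psi_T(\bb)\rangle
 =\delta_{nn'}\sum_{\pi\in S_n}\prod_{i=1}^n
 \langle\psi_{a_i},\psi_{b_{\pi(i)}}\rangle,\label{eq-perm}\\
 \lim_{T\to\infty}\|U(g)\Psi_T(\ba)-\Psi_T(g\ba)\|=0 .\label{eq-cov}
\end{gather}
\end{lemma}

\begin{proof}
Let $D>0$ be a lower bound for the distances between the velocity supports
within each configuration.

\emph{Proof of \eqref{eq-perm}.} Put $N:=n+n'$ and $\rho:=D/(4N+8)$. By
additivity, we may assume that all packets are cells of radius $\rho/2$.
Call $a_i$ and $b_j$ partners if their centers are less than $D/2$ apart.
Each cell has at most one partner. We apply Lemma \ref{lem-factor}, taking
as blocks the pairs of partners and the remaining single cells. In the
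limit, a pair contributes $\langle\psi_{a_i},\psi_{b_j}\rangle$. A single
cell contributes zero, because one-particle vectors are orthogonal to
$\Om$. If $a_i$ and $b_j$ are not partners, their velocity supports are
disjoint, and so $\psi_{a_i}\perp\psi_{b_j}$. This proves
\eqref{eq-perm}.

\emph{Proof of \eqref{eq-cov}.} Put $\rho:=D/(8n)$, and decompose the
packets of $\ba$ into cells of radius $\rho/4$. For a cell $a$ with center
$\vv$, the operator $a_T$ agrees up to $O(T^{-\infty})$ with a family of
type $(\vv,\rho/2)$. If $g$ is close to the identity, then both
$U(g)a_TU(g)^*$ and $(ga)_T$ agree in the same sense with families of type
$(\vv,\rho)$. Applied to $\Om$, both tend to $U(g)\psi_a$. Thus
\eqref{eq-diff} gives \eqref{eq-cov} for all $g$ in a neighborhood of the
identity, which may depend on $\ba$.

Now call $g$ and $g'$ equivalent if
$U(g)^{-1}\Psi_T(g\ba)-U(g')^{-1}\Psi_T(g'\ba)\to0$. The result just
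obtained, applied to $g\ba$, shows that the class of each $g$ is open.
The group is connected, so there is only one class.
\end{proof}

\section{Proof of convergence}\label{sec-conv}

\subsection{Localization at the edge of the spectrum}

\begin{proposition}\label{prop-loc}
There is an absolute constant $c_0\ge1$ with the following property. Let
$A$ be local, $|\vv|\le1$, $\lambda\in\RR$ and $\mu(p):=p\cdot v-\lambda$.
\begin{itemize}
\item[a)] Suppose that $\mu\ge0$ on $S_A$, and let $0<\varepsilon\le1$.
If $u\in C_c^\infty(\RR^{1+s})$ is supported in $\{\mu<\varepsilon\}$,
then $u(P)A\Om\in\cD(\vv,c_0\sqrt\varepsilon)$.
\item[b)] Suppose that $\mu(p_0)=0$, and that $\mu\ge0$ on the part of
$S_A$ in some neighborhood of $p_0$. Then, for every $\rho>0$, there is an
open neighborhood $\cU$ of $p_0$ such that $u(P)A\Om\in\cD(\vv,\rho)$ for
all $u\in C_c^\infty(\cU)$.
\end{itemize}
\end{proposition}

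\begin{proof}
Let $0<\varepsilon\le1$, and let $N=\lceil c_1\sqrt\varepsilon\,t\rceil$
and $F_t$ be as in Lemma \ref{lem-Cheb} of the Appendix. Since
$e^{i\sigma\mu(p)}=e^{-i\sigma\lambda}e^{ip\cdot\sigma v}$ and
$|v|_1\le2$, we have
\[
 F_t\circ\mu\in\cB(4N,\,3\cdot9^N).
\]
Write $u(p)=\int e^{ip\cdot x}\check u(x)dx$, and define $u_t$ by
restricting this integral to $|x|_1\le\sqrt\varepsilon\,t$. Then
\[
 u_t\in\cB(\sqrt\varepsilon\,t,\|\check u\|_{L^1}),\qquad
 \|u_t-u\|_\infty=O(t^{-\infty}).
\]

\emph{Part a).} We set
\begin{equation}\label{eq-Xt}
 X_t:=e^{-it\lambda}\,U(tv)\,A\big[u_t\cdot(F_t\circ\mu)\big]\,U(tv)^* .
\end{equation}
By \eqref{eq-smear}, this operator is localized around $tv$ with radius
$\sqrt\varepsilon\,t+4N+r_A$, and its norm is $O(9^N)$. As $\ln9<4$, the
family is of type $(\vv,c_0\sqrt\varepsilon)$ with $c_0:=1+4c_1$. Moreover,
\[
 X_t\Om=u_t(P)\,e^{it\mu(P)}F_t(\mu(P))\,A\Om .
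\]
On $S_A$ we have $\mu\ge0$, so \eqref{eq-F} gives, uniformly on $S_A$,
\begin{equation}\label{eq-err}
 |u_te^{it\mu}F_t(\mu)-u|\le|u_t-u|\,|F_t(\mu)|
 +|u|\,|F_t(\mu)-e^{-it\mu}|=O(t^{-\infty}).
\end{equation}
This proves \eqref{eq-cluster}.

\emph{Part b).} Here $F_t(\mu)$ may be exponentially large on
$Z:=S_A\cap\{\mu<0\}$, and we suppress this set with a second factor.
Choose $R$ so large that $Z$ does not meet the cube
$\max_\alpha|p^\alpha-p_0^\alpha|<2/R$. With $k(z):=(\sin z/z)^2$, put
\[
 y(p):=\prod_{\alpha=0}^{s}k\big(R(p^\alpha-p_0^\alpha)\big).
\]
Then $0\le y\le1$, $y(p_0)=1$, and $y\le\frac14$ on $Z$. By \eqref{eq-k},
$y\in\cB(2(s+1)R,1)$. For $M:=24N$ we define
\[
 B_t:=\sum_{j\ge M/2}\binom Mj\,y^j(1-y)^{M-j}
 \;\in\;\cB\big(2(s+1)RM,\,3^M\big).
\]
Clearly $0\le B_t\le1$. Hoeffding's inequality says that a binomial random
variable with $M$ trials exceeds its mean by at least $M/4$ with
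probability at most $e^{-M/8}$, and likewise for deviations below the
mean. Hence
\[
 B_t\le e^{-3N}\ \text{ if }y\le\tfrac14,\qquad
 1-B_t\le e^{-3N}\ \text{ if }y\ge\tfrac34 .
\]

Let $\cU:=\{y>\frac34\}\cap\{\mu<\varepsilon\}$ and $u\in C_c^\infty(\cU)$.
Define $X_t$ as in \eqref{eq-Xt}, with $u_t$ replaced by $u_tB_t$. On $Z$,
we have $u=0$ and $|u_tB_tF_t(\mu)|=O(9^Ne^{-3N})$. This is exponentially
small in $t$, since $9<e^3$. On $S_A\setminus Z$, estimate \eqref{eq-err}
holds for $u_tB_t$ as well, with an additional error $O(e^{-3N})$.
Therefore $\|X_t\Om-u(P)A\Om\|=O(t^{-\infty})$.

The localization radius of $X_t$ and $\ln\|X_t\|$ are both at most
$c\sqrt\varepsilon\,t+O(1)$, where $c$ depends only on $R$ and $s$. It
remains to choose $\varepsilon$ with $c\sqrt\varepsilon\le\rho$.
\end{proof}

\subsection{The limit of large times}

\begin{proposition}\label{prop-wave}
Let $|\vv_i-\vv_j|\ge8n\rho$ for $i\ne j$. There is an isometry
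$W:\bigotimes_{i=1}^n\cH(\vv_i,\rho)\to\cH$ that intertwines the
translations and has the following property. If $Y_{i,t}$ is of type
$(\vv_i,\rho)$ and $Y_{i,t}\Om\to\psi_i\in\cH(\vv_i,\rho)$, however
slowly, then
\begin{equation}\label{eq-slow}
 \lim_{t\to\infty}Y_{1,t}\cdots Y_{n,t}\Om
 =W(\psi_1\otimes\cdots\otimes\psi_n).
\end{equation}
\end{proposition}

\begin{proof}
\emph{A. Clusters.} Let $\phi_i\in\cD(\vv_i,\rho)$, choose families
$X_{i,t}$ for them as in \eqref{eq-cluster}, and put
$\Phi_t:=X_{1,t}\cdots X_{n,t}\Om$. For $0\le\sigma\le1$, the families
$t\mapsto X_{i,t+\sigma}$ are again of type $(\vv_i,\rho)$, with a
constant independent of $\sigma$. By \eqref{eq-diff} and
\eqref{eq-cluster},
\[
 \|\Phi_{t+\sigma}-\Phi_t\|
 \le\Big\|\bigotimes_iX_{i,t+\sigma}\Om-\bigotimes_iX_{i,t}\Om\Big\|
 +O(e^{-\rho t/2})=O(t^{-2}),
\]
uniformly in $\sigma$. Summing over unit steps shows that $\Phi_t$
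converges. By \eqref{eq-Gram}, such limits have the same scalar products
as the vectors $\phi_1\otimes\cdots\otimes\phi_n$. They are therefore
independent of the chosen families, and
$\phi_1\otimes\cdots\otimes\phi_n\mapsto\lim\Phi_t$ extends to a linear
isometry $W$. The translated family $X_{i,t}(x)$ satisfies
\eqref{eq-type}, and it satisfies \eqref{eq-cluster} for the vector
$U(x)\phi_i$. Hence $W$ intertwines the translations.

\emph{B. Limits of clusters.} Let $Y_{i,t}$ and $\psi_i$ be as in the
statement, and let $\phi_i\in\cD(\vv_i,\rho)$ be arbitrary. Write
$\psi:=\bigotimes_i\psi_i$ and $\phi:=\bigotimes_i\phi_i$. By
\eqref{eq-diff} and part A,
\[
 \lim_{t\to\infty}\|Y_{1,t}\cdots Y_{n,t}\Om-W\phi\|=\|\psi-\phi\|.
\]
Since $W$ is an isometry,
\[
 \limsup_{t\to\infty}\|Y_{1,t}\cdots Y_{n,t}\Om-W\psi\|\le2\|\psi-\phi\|.
\]
Letting $\phi_i\to\psi_i$ proves \eqref{eq-slow}.
\end{proof}

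\subsection{From clusters to particles}
Fix $\zeta\in C_c^\infty(\RR)$ with $\zeta(0)=1$. For a packet
$a=(A,m,\tilde f)$ and $\eta>0$, put
$u_\eta(p):=\tilde f(\vp)\,\zeta\big((p^0-\omega_m(\vp))/\eta\big)$. By
dominated convergence,
\begin{equation}\label{eq-sharp}
 \psi_a=\lim_{\eta\to0}u_\eta(P)A\Om .
\end{equation}
As $\eta\to0$, the support of $u_\eta$ shrinks to the part of the mass
shell above $\supp\tilde f$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
\emph{Case i).} Let $D>0$ be a lower bound for the distances between the
sets $V_{a_i}$, and put $\rho:=D/(8n)$. Consider one of the packets,
$a=(A,m,\tilde f)$, and a point $p_0$ of its mass shell with
$\vp_0\in\supp\tilde f$. Set $\vv:=\vp_0/p_0^0$ and
$\lambda:=m\sqrt{1-|\vv|^2}$. Then $\mu(p_0)=0$, and $\mu\ge0$ on the
convex set $\{p^0\ge\omega_m(\vp)\}$. By \eqref{eq-lower}, this set
contains all points of $S_A$ near $p_0$. Proposition \ref{prop-loc} b)
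therefore provides a neighborhood $\cU$ of $p_0$.

By compactness, we can decompose $a$ into finitely many cells, each
associated with one such point $p_0$, in the following sense: its momentum
support on the mass shell lies in $\cU$, and its velocity support lies
within $\rho/2$ of $\vv$. By \eqref{eq-sharp}, the one-particle vector of
such a cell belongs to $\cH(\vv,\rho)$.

Thus $\Psi_T(\ba)$ is a finite sum of terms with one cell from each
packet. In each term, the centers are at least $D=8n\rho$ apart. Lemma
\ref{lem-packet} and Proposition \ref{prop-wave} show that the term
converges.

\emph{Case ii).} Put $\rho:=1/8$, $\varepsilon:=(8c_0)^{-2}$ and
$C_0:=\varepsilon^{-2}$. Let $p_1,p_2$ satisfy \eqref{eq-high}, and write
$p_1\cdot p_2=m_1m_2\cosh\theta$ with $\theta>0$. Since
$e^\theta\ge\cosh\theta$, we have $m_1m_2e^{-\theta}<\varepsilon^2$. There
are a Lorentz transformation $\Lambda$ and opposite unit vectors
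$\vv_1=-\vv_2$ such that
\[
 \Lambda p_i=m_i(\cosh\theta_i,\;\vv_i\sinh\theta_i),\qquad
 \theta_1+\theta_2=\theta,\qquad
 m_1e^{-\theta_1}=m_2e^{-\theta_2}<\varepsilon .
\]
Thus $\Lambda p_i\cdot v_i=m_ie^{-\theta_i}<\varepsilon$. Because
$m_i\ge1$, the velocity of $\Lambda p_i$ differs from $\vv_i$ by
$1-\tanh\theta_i\le2\varepsilon^2<\rho/2$.

Suppose first that each $a_i$ is supported so close to $p_i$ that these
two strict inequalities hold on the support of $\Lambda a_i$. We have
$p\cdot v_i\ge0$ on the whole spectrum of $P$. Proposition \ref{prop-loc}
a) with $\lambda=0$, together with \eqref{eq-sharp}, gives
$\psi_{\Lambda a_i}\in\cH(\vv_i,\rho)$. Since $|\vv_1-\vv_2|=2=16\rho$,
Lemma \ref{lem-packet} and Proposition \ref{prop-wave} show that
$\Psi_T(\Lambda\ba)$ converges. By \eqref{eq-cov}, so does $\Psi_T(\ba)$.

In general, the neighborhoods of the pairs $(p_1,p_2)$ just described
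cover the compact set $\supp\tilde f_1\times\supp\tilde f_2$. For a
sufficiently fine decomposition, every pair of cells lies in one of them.
Hence $\Psi_T(\ba)$ converges.

\emph{Properties of the limits.} The scalar products are given by
\eqref{eq-perm}. In particular, two limits with the same one-particle
vectors are at distance zero. Both cases i) and ii) are Poincar\'e
invariant, and \eqref{eq-cov} gives
$U(g)\Psi^{out}(\ba)=\Psi^{out}(g\ba)$.
\end{proof}

\section{Scattering subspaces and wave operators}\label{sec-spaces}

\subsection{Particles}

\begin{proof}[Proof of Corollary \ref{cor-Fock}]
By \eqref{eq-perm} and \eqref{eq-cov}, the stated formula defines a
covariant isometry on the span of the vectors
$c^*(\psi_{a_1})\cdots c^*(\psi_{a_n})\Om_F$. We must show that this span
is dense, although the velocity supports are required to be disjoint.

Without that requirement, the vectors
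$\psi_{a_1}\otimes\cdots\otimes\psi_{a_n}$ are total in $\fh^{\otimes n}$.
For local $A$, Lemma \ref{lem-cluster} shows that
$\omega(A^*A(0,\vx))-|\omega(A)|^2$ decreases exponentially in $|\vx|$.
The spectral measure of $\vP$ in the vector $A\Om-\omega(A)\Om$ is
therefore absolutely continuous, and so is the smaller measure belonging
to $E_mA\Om$. Consider the product of these measures for the pairs
$(A_i,m_i)$. The set where two velocities coincide is closed and has
measure zero. Hence $\tilde f_1\otimes\cdots\otimes\tilde f_n$ can be
approximated, in $L^2$ of the product measure, by sums of products of test
functions with disjoint velocity supports. This proves density.
\end{proof}

\subsection{Threshold states and jets}

\begin{proof}[Proof of Theorem \ref{thm-clusters}]
Let $|\vv|\le1$ and $\mu(p):=p\cdot v-\sqrt{1-|\vv|^2}$. Then $\mu\ge0$ on
$V_1$, and $S_A\subset V_1$ for every local $A$ with $\omega(A)=0$. Since
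$\Om$ is cyclic, the vectors $u(P)A\Om$ with such $A$ and with
$u\in C_c^\infty(\{\mu<\varepsilon\})$ are total in
$E(\Delta(\vv,\varepsilon))\cH$. By Proposition \ref{prop-loc} a), they
belong to $\cD(\vv,\rho)$. Thus
\[
 E(\Delta(\vv,\varepsilon))\cH\subset\cH(\vv,\rho),
\]
and approximating families exist for a dense set of vectors in the smaller
space. The restriction of the isometry of Proposition \ref{prop-wave} has
all the stated properties. It is unique because \eqref{eq-W} determines it
on a total set.
\end{proof}

\appendix
\section{}

We construct the functions used in Proposition \ref{prop-loc}. They
imitate the frequency $t$ at the edge of the half-line, while containing
only frequencies of order $\sqrt\varepsilon\,t$.

\begin{lemma}\label{lem-Cheb}
There is an absolute constant $c_1>0$ with the following property. Let
$0<\varepsilon\le1$, $t\ge1$ and $N:=\lceil c_1\sqrt\varepsilon\,t\rceil$.
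There is a complex measure $\nu_t$ on $[-2N,2N]$, of total variation at
most $3\cdot9^N$, such that $F_t(\mu):=\int e^{i\sigma\mu}d\nu_t(\sigma)$
satisfies
\begin{equation}\label{eq-F}
 \sup_{\mu\ge0}|F_t(\mu)|=O(1),\qquad
 \sup_{0\le\mu\le\varepsilon}|F_t(\mu)-e^{-it\mu}|=O(t^{-\infty})
\end{equation}
as $t\to\infty$. The implied constants may depend on $\varepsilon$.
\end{lemma}

\begin{proof}
\emph{A change of variable.} Recall that
\begin{equation}\label{eq-k}
 k(z)=\Big(\frac{\sin z}{z}\Big)^2
 =\int_{-2}^{2}e^{i\sigma z}\,\frac{2-|\sigma|}{4}\,d\sigma ,
\end{equation}
and put
\[
 w(\mu):=\frac{2\,k(\mu+1)}{k(1)}-1 .
\]
Since $k(1)>2/3$, the function $w$ is the Fourier transform of a measure
on $[-2,2]$ of total variation at most $4$. It satisfies $w(0)=1$,
$w(\pi-1)=-1$, and $w'<0$ on $(-1,\pi-1)$. Also $k(z)\le\pi^{-2}<k(1)$ for
$z\ge\pi$. Therefore
\begin{equation}\label{eq-w}
 -1\le w(\mu)\le1\qquad\text{for all }\mu\ge0 .
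\end{equation}
For $|\vartheta|<\pi$, define $\varphi(\vartheta)\in[0,\pi-1)$ by
$w(\varphi(\vartheta))=\cos\vartheta$. The function $\varphi$ is smooth
and even. It has a non-degenerate minimum $\varphi(0)=0$, and it increases
to $\pi-1>2$ as $|\vartheta|\to\pi$. Hence there is an absolute constant
$c$ such that
\[
 |\varphi'|\le c\sqrt\varphi
 \quad\text{on the compact interval }\{\varphi\le2\}.
\]
We set $c_1:=3c$.

\emph{Truncation of a Fourier series.} Let $\chi$ be smooth, with
$0\le\chi\le1$, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.
The function
\[
 G_t(\vartheta):=\chi\big(\varphi(\vartheta)/\varepsilon\big)\,
 e^{-it\varphi(\vartheta)}
\]
vanishes near $\pm\pi$, so it extends to a smooth, even, $2\pi$-periodic
function. Its Fourier coefficients $\gamma_j=\gamma_{-j}$ satisfy
$|\gamma_j|\le1$. On its support,
$t|\varphi'|\le c\sqrt{2\varepsilon}\,t\le N/2$. For $|j|>N$ we write
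\[
 \gamma_j=\frac1{2\pi}\int_{-\pi}^{\pi}\chi(\varphi/\varepsilon)\,
 e^{-ij(\vartheta+(t/j)\varphi)}\,d\vartheta .
\]
On the support of the integrand, the phase $\vartheta+(t/j)\varphi$ has
derivative at least $1/2$. All its derivatives are bounded there uniformly
in $t$ and $j$, because $|t/j|\le(c_1\sqrt\varepsilon)^{-1}$. Repeated
integration by parts gives $|\gamma_j|\le C_{L,\varepsilon}|j|^{-L}$ for
every $L$.

Let $T_j$ be the Chebyshev polynomials, $T_j(\cos\vartheta)=\cos
j\vartheta$, and put $Q_t:=\sum_{|j|\le N}\gamma_jT_{|j|}$. We have shown
that
\[
 \sup_\vartheta|Q_t(\cos\vartheta)-G_t(\vartheta)|=O(t^{-\infty}).
\]
Define $F_t:=Q_t\circ w$. The first bound in \eqref{eq-F} follows from
\eqref{eq-w} and $|G_t|\le1$. If $0\le\mu\le\varepsilon$ and
$\vartheta:=\arccos w(\mu)$, then $\varphi(\vartheta)=\mu$ and
$G_t(\vartheta)=e^{-it\mu}$. This gives the second bound.

\emph{Support and total variation.} By induction, using
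$T_{j+1}(w)=2wT_j(w)-T_{j-1}(w)$, the function $T_j\circ w$ is the Fourier
transform of a measure on $[-2j,2j]$ of total variation at most $9^j$.
Since $\sum_{|j|\le N}9^{|j|}\le3\cdot9^N$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKLV} I.~Arad, A.~Kitaev, Z.~Landau, U.~Vazirani,
\emph{An area law and sub-exponential algorithm for 1D systems},
arXiv:1301.1162.

\bibitem{AHR} H.~Araki, K.~Hepp, D.~Ruelle,
\emph{On the asymptotic behaviour of Wightman functions in space-like
directions}, Helv. Phys. Acta \textbf{35} (1962), 164.

\bibitem{BKR} R.~Ber, O.~Kenneth, B.~Reznik,
\emph{Superoscillations underlying remote state preparation for
relativistic fields}, arXiv:1405.0063.

\bibitem{Buchholz} D.~Buchholz,
\emph{Collision theory for massless bosons},
Commun. Math. Phys. \textbf{52} (1977), 147.

\bibitem{BF} D.~Buchholz, K.~Fredenhagen,
\emph{Locality and the structure of particle states},
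Commun. Math. Phys. \textbf{84} (1982), 1.

\bibitem{Carne} T.~K.~Carne,
\emph{A transmutation formula for Markov chains},
Bull. Sci. Math. \textbf{109} (1985), 399.

\bibitem{CFP} T.~Chen, J.~Fr\"ohlich, A.~Pizzo,
\emph{Infraparticle scattering states in non-relativistic QED: I. The
Bloch--Nordsieck paradigm}, arXiv:0709.2493.

\bibitem{Duell} M.~Duell,
\emph{Strengthened Reeh--Schlieder property and scattering in quantum
field theories without mass gaps}, arXiv:1603.07512.

\bibitem{Dyb} W.~Dybalski,
\emph{Haag--Ruelle scattering theory in presence of massless particles},
Lett. Math. Phys. \textbf{72} (2005), 27; arXiv:hep-th/0412226.

\bibitem{Fredenhagen} K.~Fredenhagen,
\emph{A remark on the cluster theorem},
Commun. Math. Phys. \textbf{97} (1985), 461.

\bibitem{Haag} R.~Haag,
\emph{Quantum field theories with composite particles and asymptotic
conditions}, Phys. Rev. \textbf{112} (1958), 669.

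\bibitem{HPR} A.~Hebbar, T.~Pochart, B.~C.~van Rees,
\emph{Why S exists: the Haag--Ruelle theory}, arXiv:2611.38145.

\bibitem{Hepp} K.~Hepp,
\emph{On the connection between the LSZ and Wightman quantum field
theory}, Commun. Math. Phys. \textbf{1} (1965), 95.

\bibitem{Herbst} I.~Herbst,
\emph{One-particle operators and local internal symmetries},
J. Math. Phys. \textbf{12} (1971), 2480.

\bibitem{Herdegen} A.~Herdegen,
\emph{Infraparticle problem, asymptotic fields and Haag--Ruelle theory},
arXiv:1210.1731.

\bibitem{Pizzo} A.~Pizzo,
\emph{Scattering of an infraparticle: the one particle sector in Nelson's
massless model}, Ann. Henri Poincar\'e \textbf{6} (2005), 553.

\bibitem{Ruelle} D.~Ruelle,
\emph{On the asymptotic condition in quantum field theory},
Helv. Phys. Acta \textbf{35} (1962), 147.

\end{thebibliography}

\end{document}
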